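# Logarithmic Reversal Times and Alternating Flocks in One-Dimensional Collective Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lattice version of the Czirók model in which each agent follows, up to an independent error, the majority direction at its own site. There is no attraction, and the noise does not depend on the number $N$ of agents. We prove that a free flock reverses its direction repeatedly on the time scale $\log N$, although the mean field equation never reverses. When space and time are divided by $\log N$, the center of the flock converges to a deterministic zigzag. The duration of every run is explicit, and the zigzag is asymptotically periodic. The reversals also hold the flock together: its length stays below a fixed multiple of $\log N$ through any given number of runs. This establishes, with sharp constants, the alternating flock mechanism predicted by O'Loan and Evans.

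## 1. Introduction

Groups of animals that move along a line often turn around without any external signal. Locusts in a ring-shaped arena are the best known example [3]. The same behavior appears in the Czirók model [5], the one-dimensional counterpart of the Vicsek model [14], whose agents do nothing but align noisily with their neighbors. A basic problem is to determine how the time between reversals depends on the size of the group.

There are two competing answers. In the mean field description, the two directions are stable states of a kinetic equation. A reversal is then a large deviation of the whole group, with a probability that is exponentially small in $N$. Garnier, Papanicolaou and Yang [7] develop this picture for a torus of fixed length. In contrast, O'Loan and Evans [10] found in simulations of long systems a localized flock that reverses after a time of order $\log N$. They explained this by diffusion, which flattens the front of the flock until a few agents at its tip can start an avalanche that turns all the others. They also argued that the flock survives only because these avalanches compress it.

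Alternating flocks have since been reported in several models [1, 11, 12, 13]. In particular, Benvegnen *et al.* [1] observe in the active Ising model that the distribution of reversal times shifts by a multiple of $\log N$. These works rest on simulations and heuristics. Rigorous results concern kinetic equations [2, 4], hydrodynamic limits [8], or exponentially long exit times of mean field systems [9]. They do not reach a regime in which a few agents decide the macroscopic motion. To our knowledge, the logarithmic law has not been proved in any model with local alignment. We address three questions:

1. Does a free flock reverse in a time of order $\log N$, and with what constant?
2. What motion results from successive reversals?
3. Can alignment alone stop the spreading of the flock?

We answer them for a Czirók model with discrete time, lattice positions and the majority rule. The idea that a critical slope of the front triggers the reversal is due to [10]. That argument treats one reversal, assumes that the front spreads freely, and neglects the agents lost at the rear. At fixed noise, however, failed avalanches keep reshaping the front, and the flock runs back into the agents it has lost. Most of our work goes into controlling these effects. We do so with three one-sided inequalities between neighboring sites, whose violations are contracted by the dynamics. The successive reversal times then follow from an exact change of measure.

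Section 2 contains the model and the main theorem. Section 3 gives the one-step estimates, and section 4 shows that the flock does not split. We compute its profile in section 5 and analyze the reversals in section 6. Section 7 summarizes the result and its limits.

## 2. Model and Scaling Limit

The *sites* are the points $z=(x,t)$ with $x\in\mathbb Z$, $t=0,1,\ldots$ and $x+t$ even. Agent $i$ has position $x_i(t)$ and velocity variable $u_i(t)\in\mathbb R$. The direction of a site is
$$
d(x,t)=\operatorname{sgn}\sum_{j:\,x_j(t)=x}u_j(t),
$$
and a fair coin decides when the sum vanishes. All agents are updated simultaneously:
$$
x_i(t+1)=x_i(t)+d(x_i(t),t)\,\nu_i(t),\qquad u_i(t+1)=d(x_i(t),t)\,\zeta_i(t). \tag{2.1}
$$
The pairs $(\nu_i(t),\zeta_i(t))$ are independent copies of $(\nu,\zeta)$, where $\nu=-1$ with probability $p$ and $\nu=1$ with probability $q=1-p$. We assume that $\zeta$ is sub-Gaussian and that
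$$
\mathbb E[\zeta\mid\nu]>0,\qquad \mathbf P(\zeta<0\mid\nu)>0\qquad\text{for both values of }\nu. \tag{2.2}
$$
For example, an independent Gaussian $\zeta$ with mean one and any positive variance gives the Czirók rule $u_i(t+1)=G(\langle u\rangle_i)+\text{noise}$ with $G=\operatorname{sgn}$. Taking $\zeta=\pm1$ gives a synchronous active Ising model with majority alignment.

The *flock* consists of $N$ agents with $u_i(0)=1$ and independent positions, $\mathbf P(x_i(0)=-2j)=\mu_j$ for $j\ge0$. We assume that $\mu_{j+1}/\mu_j$ is nonincreasing with values in $[p,1/2]$, as it is for $\mu_j=2^{-j-1}$. There may also be $O(\log N)$ other agents, at most $\log\log N$ per site, with arbitrary initial velocities in $[-1,1]$.

Let $\gamma=p/q$ and
$$
w_i=1-\frac{1-\gamma}{2}(-\gamma)^i,\qquad \kappa_i=\log w_i-(-\gamma)^i\,\frac{w_0}{w_i}\log w_0 .
$$
With $\tau_0=0$, we define $a_k$, $\tau_k$ for $k\ge1$, and $\tau$, by
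$$
\sum_{i=1}^k\kappa_i\,a_{k+1-i}=1,\qquad \tau_k=(1+\gamma)a_k-\gamma\tau_{k-1},\qquad \tau=\Big(\sum_{i\ge1}\kappa_i\Big)^{-1}. \tag{2.3}
$$

**Lemma 2.1.** *For small $p$, the numbers $a_k$, $\tau_k$ and $\tau$ are equal to $\frac{2}{(1-\log2)\,p}+O(1)$, uniformly in $k$. Moreover, $\tau_k\to\tau$ exponentially fast.*

*Proof.* See Appendix A. $\square$

Let $e(s)=(-1)^{k-1}$ for $\tau_1+\dots+\tau_{k-1}\le s<\tau_1+\dots+\tau_k$. Let $\bar x(t)$ and $\bar u(t)$ be the mean position and the mean velocity variable of the flock.

**Theorem 2.2.** *There is an absolute constant $p_0>0$ such that the following holds as $N\to\infty$, for every fixed $p\in(0,p_0]$, every noise law as above, and every $T>0$.*

*1) In probability,*
$$
\sup_{0\le s\le T}\Big|\frac{\bar x(\lfloor s\log N\rfloor)}{\log N}-(q-p)\int_0^se(s')\,ds'\Big|\to0 .
$$

*2) In probability, $\bar u(\lfloor s\log N\rfloor+1)\to e(s)\,\mathbb E\zeta$, uniformly on compact subsets of $[0,T]$ that contain no jump of $e$.*

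*3) With probability tending to one, at every time $t\le T\log N$, all but $\log N\,\log\log N$ agents lie in one interval of length $61\log N$.*

Thus the $k$th run lasts $(\tau_k+o(1))\log N$ steps, and the limiting period is $2\tau\log N$. These constants depend neither on the law of $\zeta$ nor on $\mu$. The length in the third item does not depend on $T$, whereas independent walkers would spread over a length of order $\sqrt{T}\log N$ for large $T$.

**Remark 1.** Information travels one lattice unit per step. The theorem therefore applies to the flock on a torus of length $L\gg\log N$, in particular when $N/L$ is fixed, and to a flock surrounded by a Poisson gas. On a torus of fixed even length the behavior is the one described in [7]. As long as all directions are $+$, the agents are independent. Every site then holds $cN$ agents with positive total velocity, except with probability $e^{-cN}$, so the direction persists for an exponentially long time.

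**Remark 2.** If all flows are replaced by their means, then (2.2) keeps every site of the flock at $+$ forever. The mean field approximation of $\bar u$ is therefore valid until time $(\tau_1+o(1))\log N$, and it fails then.

## 3. Fluctuation Analysis

In this section we single out a core of the flock and compare one step of the dynamics with its mean. We fix $T\ge1$, assume $p\le1/100$, and set
$$
K=\log N,\qquad \ell=\lceil\log K\rceil,\qquad \delta=\frac1{20T},\qquad [U]=U^{1/4}.
$$
We consider times $t\le TK$, take $N$ large, and omit integer parts. The constants $c,C>0$ do not depend on $N$. The constant $\rho<1$ depends only on $p$ and $T$, and is increased finitely many times. We often use
$$
[U+V]\le[U]+[V],\qquad |[U]-[V]|\le|U-V|\,V^{-3/4}. \tag{3.1}
$$

Let $n(z)$ be the number of agents at $z$, and let $n^\pm(z)=n(z)\mathbf 1_{d(z)=\pm}$. Let $\pi(z)\in\{p,q\}$ be the probability of a right step from $z$. The *parents* of $(x,t+1)$ are $(x\pm1,t)$. Two neighboring sites form a *diverging pair* if their directions, read from left to right, are $(-,+)$. We drop the time argument when it is clear.

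### 3.1. The core

The *candidates* at time $t$ are the core agents of time $t-1$, or the whole flock if $t=0$. Let $m^\circ(x,t)$ be their number at $x$. For $y+t$ odd, let $F^\circ(y,t)$ and $\bar F^\circ(y,t)$ be their numbers to the left and to the right of $y$. Put $N_t=N^{3/4}(1+2\delta)^{-2t}$, so that $N_t\ge N^{0.55}$.

A site $x$ is *left-weak* if $F^\circ(x-1)\le N_t$ and
$$
m^\circ(x)\le\delta F^\circ(x-1)\qquad\text{or}\qquad (x,x+2)\text{ is a diverging pair}.
$$
Right-weak sites are defined by reflection. Let $J_t$ be the set of sites strictly between the rightmost left-weak site and the leftmost right-weak site. The *core* at time $t$ consists of the candidates in $J_t$. We write $m,F,\bar F$ for its counts, and $f_t$ for the number of rejected candidates.

Agents outside the core are called *strays*. They keep moving and voting, since the core is only a bookkeeping device.

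### 3.2. One-step estimates

For each child of $z$, consider the number of agents that $z$ sends to it, the sum of their new velocities, and the number of core agents among them. Let $\beta(z)$ be the smallest $\beta\ge0$ such that the first two quantities are within $\beta n(z)^{3/4}$ of their conditional means and the third is within $\beta m(z)^{3/4}$. Let $\mathcal F_t$ be the history up to time $t$, including the directions at time $t$. For a site $z$ at time $t$, Hoeffding's inequality gives
$$
\mathbf P(\beta(z)>y\mid\mathcal F_t)\le C\exp\big(-cy^2\sqrt{m(z)\vee1}\big). \tag{3.2}
$$
We write $U\preceq V$ if $U\le V+C\beta$, where $\beta$ is the maximum over the parents involved. We write $U\simeq V$ if this holds in both directions.

**Lemma 3.1.** *Let $z$ have left parent $z_1$ and right parent $z_2$, and let $n_i=n(z_i)$, $\pi_i=\pi(z_i)$.*

*1) We have $[n(z)]\simeq[\pi_1n_1+(1-\pi_2)n_2]$, and likewise for $m^\circ(z)$ in terms of $m$. With $\pi=\pi(y,t)$,*
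$$
[F^\circ(y,t+1)]\simeq[\pi F(y-1,t)+(1-\pi)F(y+1,t)],
$$
*and likewise for $\bar F$.*

*2) If neither parent has direction $d(z)$, then $[n_1]+[n_2]\preceq0$. If $z_i$ has it and $z_j$ does not, then $[n_j]\preceq[n_i]$.*

*3) If $d(z_2)=+$, then $[n^-(z)]\preceq[2pn_1^-]$. If $d(z_2)=-$, then $[n^-(z)]\preceq[\max(2qn_2,\,pn_1^-+qn_2)]$. In both cases,*
$$
[n^-(z)]\preceq[\max(2pn_1^-,2qn_2^-)]. \tag{3.3}
$$

*Proof.* Each mean in the first item is at least $p$ times the count that enters its error, so (3.1) applies.

The total velocity arriving at $z$ is within $2\beta\max(n_1,n_2)^{3/4}$ of its mean. If the parents agree, this mean has their sign and has modulus at least $c\max(n_1,n_2)$, by (2.2). If they disagree, both groups reach $z$ with the same value of $\nu$. The mean is then a fixed positive multiple of $d(z_1)n_1+d(z_2)n_2$. This proves the second item, and the third follows from the first two. $\square$

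**Lemma 3.2.** *Let $\pi\in\{p,q\}$, $y\ge0$, and $[U_i]\le[V_i]+y$ for $i=1,2$. Then*
$$
[\pi U_1+(1-\pi)U_2]\le[\pi V_1+(1-\pi)V_2]+y .
$$
*The last term can be replaced by $\rho y$ if $\max(U_1,U_2)\ge(1+\delta)\min(U_1,U_2)$, or if $U_i\le V_i$ for one index $i$.*

*Proof.* Regard $\mathsf u=([U_1],[U_2])$ and $\mathsf v=([V_1],[V_2])$ as random variables under the weights $(\pi,1-\pi)$. By convexity,
$$
\|\mathsf u\|_4-\|\mathsf v\|_4\le\frac{\mathbb E\,\mathsf u^3(\mathsf u-\mathsf v)}{\|\mathsf u\|_4^3}\le y\,\frac{\|\mathsf u\|_3^3}{\|\mathsf u\|_4^3}.
$$
The last ratio is at most one, and it is bounded away from one under the first condition. Under the second condition only one coordinate contributes, and it contributes at most $q^{1/4}y$. $\square$

Let $\Omega_t$ be the event that $\beta\le\ell$ at all sites before time $t$, that the flock starts in $[-6K,0]$, and that initially $[m^\circ]$, $[F^\circ]$, $[\bar F^\circ]$ are everywhere within $\ell$ of $[\mathbb Em^\circ]$, $[\mathbb EF^\circ]$, $[\mathbb E\bar F^\circ]$. Only $O(K^2)$ sites are ever occupied. By (3.2) and Bernstein's inequality, $\Omega=\Omega_{TK}$ holds with high probability, by which we mean with probability tending to one. We denote by $\beta_t$ the maximum of $\beta(x,t)$ over the sites within distance two of $J_t$.

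## 4. Stability Analysis of the Core

The flock could split at a diverging pair or at a gap. In this section we show that both occur only in its extreme tails.

### 4.1. Diverging pairs

Let $\Lambda=2/p$ and
$$
Y(x,t)=\max\Big\{[n^-(x)]-[\Lambda n^-(x+2)],\ \ [n^+(x+2)]-[\Lambda n^+(x)],\ \ 2\min\big([n^-(x)],[n^+(x+2)]\big)\Big\}.
$$
Both sites of a diverging pair $(x,x+2)$ satisfy $[n]\le Y(x,t)$.

**Lemma 4.1.** *We have $Y(x,t+1)\preceq\rho\max(Y(x-1,t),Y(x+1,t))$. In particular, $Y(\cdot,t)\le C\ell$ on $\Omega_t$.*

*Proof.* Call the maximum $y$. Label the sites $x-1,x+1,x+3$ at time $t$ by $1,2,3$, and let $z=(x,t+1)$, $z'=(x+2,t+1)$. We bound the first entry of $Y(x,t+1)$ using Lemma 3.1.

- If $d_2=+$, then $[n_1^-]\le y$, so $[n^-(z)]\preceq(2p)^{1/4}y$.
- If $d_2=-$ and $d(z')=+$, then $[n_2]\preceq[n_3^+]$, and hence $[n_2]\preceq y/2$. Since $[n_1^-]\le[\Lambda n_2]+y$, Minkowski's inequality gives $[n^-(z)]\preceq[3n_2]+p^{1/4}y\preceq0.98\,y$.
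- If $d_2=d(z')=-$, then $[pn_2+qn_3^-]\preceq[n^-(z')]$. When $pn_1^-\le qn_2$, we get $[n^-(z)]\preceq[2qn_2]\preceq[\Lambda n^-(z')]$. Otherwise $n_1^->(q/p)n_2$, and the strict form of Lemma 3.2 applies to $(n_1^-,n_2)$ and $(\Lambda n_2,\Lambda n_3^-)$.

The second entry is the mirror image of the first. For the third entry we may assume by reflection that $d_2=+$. Then $2[n^-(z)]\preceq2(2p)^{1/4}y\le0.76\,y$. Finally, $Y(\cdot,0)\le C\ell$ on $\Omega_0$ because $\mu_{j+1}\ge p\mu_j$. $\square$

### 4.2. Geometric tails

For $1+2\delta\le\lambda\le2$ and $N^{1/5}\le A\le N_t$, let
$$
Z_t(\lambda,A)=\max\big\{\big([\lambda F^\circ(x-1,t)]-[F^\circ(x+1,t)]\big)_+\ :\ F^\circ(x-1,t)\le A\big\}.
$$
Its mirror image $\bar Z_t(\lambda,A)$ obeys the same estimates.

**Lemma 4.2.** *Assume that $f_s\le K$ for $s\le t$. Then $[\lambda F(x-1)]\le[F(x+1)]+Z_t(\lambda,A)$ at time $t$ whenever $F(x-1)\le A-K$. On $\Omega_{t+1}$,*
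$$
Z_{t+1}(\lambda,\lambda^{-2}A)\le\rho Z_t(\lambda,A)+C\beta_t .
$$

*Proof.* Rejection subtracts the same number $f$ from both counts, unless $F(x-1)=0$. For $U\le V$, the function $[\lambda(U-f)]-[V-f]$ decreases in $f$. This gives the first claim.

Suppose that $F^\circ(x-1,t+1)\le\lambda^{-2}A$, and let $F_0,F_1,F_2$ be the values of $F(\cdot,t)$ at $x-2,x,x+2$. The conditional means of $F^\circ(x\mp1,t+1)$ are
$$
U=\pi_1F_0+(1-\pi_1)F_1,\qquad V=\pi_2F_1+(1-\pi_2)F_2 .
$$
If $F_1\ge\lambda U$, then $V\ge\lambda U$ and we are done. Otherwise $0<F_1\le A-K$, so the site $(x-1,t)$ is not left-weak. Hence $F_1\ge(1+\delta)F_0$ and $\pi_2\le\pi_1$, and therefore $V\ge\pi_1F_1+(1-\pi_1)F_2$. The strict form of Lemma 3.2, applied to $(\lambda F_0,\lambda F_1)$ and $(F_1,F_2)$, concludes. $\square$

**Proposition 1.** *On $\Omega_t$ the following holds at time $t$.*

*1) $f_t\le C\ell^4$, and the ends of $J_t$ are within $\ell$ of those of $J_{t-1}$.*

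*2) For $x\in J_t$, we have $m(x)>\delta F(x-1)$ if $F(x-1)\le N^{1/2}$, and $m(x)>\delta\bar F(x+1)$ if $\bar F(x+1)\le N^{1/2}$. Moreover,*
$$
m(x)\ge c\min\big(F(x+1),\bar F(x-1),N^{1/3}\big). \tag{4.1}
$$

*3) In $J_t$, every $+$ site lies to the left of every $-$ site.*

*Proof.* We use induction on $t$. Let $Z_t=Z_t(1+2\delta,N_t)$, and define $\bar Z_t$ similarly. Both are at most $C\ell$ initially, because $\mu_{j+1}\le\mu_j/2$. They remain so by Lemma 4.2.

At the rightmost left-weak site $x$ we have $m^\circ(x)\le\delta F^\circ(x-1)+Y(x,t)^4$. The definition of $Z_t$ then gives
$$
[F^\circ(x+1)]\le C\,(Z_t+Y(x,t))\le C\ell. \tag{4.2}
$$
This bounds $f_t$. We also have $F(x,t-1)\le F^\circ(x+1,t)$, and $F(\cdot,t-1)$ grows geometrically from the left end of $J_{t-1}$. So that end moves by $O(\log\ell)$. The right end is symmetric.

The first two inequalities of item 2 hold because the sites of $J_t$ are not weak. For (4.1) it remains to show that
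$$
[m(x)]\ge N^{1/9}-C\ell t\qquad\text{when }F(x+1),\ \bar F(x-1)\ge N^{1/2}.
$$
If $F^\circ(x-1)\le N_t$ or $\bar F^\circ(x+1)\le N_t$, this again holds because $x$ is not weak. Otherwise, at $t=0$, it follows from $\mu_j\ge\sum_{i>j}\mu_i$. At $t>0$, both parents satisfy the induction hypothesis. By Lemma 4.1 they are too heavy to be a diverging pair. Hence $\pi_1+1-\pi_2\ge1$, and Lemma 3.1 gives the bound.

Finally, a diverging pair $(x,x+2)$ inside $J_t$ would have $F^\circ(x-1)>N_t$ and $\bar F^\circ(x+3)>N_t$. Then (4.1) would contradict Lemma 4.1. $\square$

In particular, there are at most $K^2$ strays on $\Omega$. We need a finer count, because the flock will later run through them.

**Proposition 2.** *For $t\ge\ell$, we have $\mathbb E\big((\beta_t^4+f_t)\mathbf 1_\Omega\big)\le C(\log\ell)^2$. With high probability there are never more than $K(\log\ell)^3$ strays.*

*Proof.* On $\Omega_t$, the counts $m$ grow geometrically from both ends of $J_t$ until they exceed $cN^{1/3}$. Summing (3.2) shows that $\beta_t$ has a uniform Gaussian tail. By Lemma 4.2, $\mathbb E(Z_t^4\mathbf 1_\Omega)\le C$ for $t\ge\ell$.

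The site $x$ in (4.2) is within $O(\ell^2)$ of an end of $J_{t-\ell}$. Iterating Lemma 4.1 over $\ell$ steps bounds $Y(x,t)$ by $1+C\max\beta$. This maximum runs over $O(\ell^3)$ sites determined by $\mathcal F_{t-\ell}$, so its fourth moment is $O((\log\ell)^2)$. We conclude with (4.2), its mirror image, and Markov's inequality. $\square$

## 5. Large Deviations Analysis of the Profile

An avalanche will travel through the flock along a line of speed one. In this section we prescribe these lines and compute the resulting profile. Let
$$
e_k=(-1)^{k-1},\qquad y_k(x,t)=\frac{t+e_kx}{2},
$$
so that $y_k$ increases by one at each step in direction $e_k$ and $y_k+y_{k+1}=t$. Set
$$
r_{-1}=r_0=0,\qquad r_k=r_{k-2}+a_k,\qquad s_1=0,\qquad s_{k+1}=r_k+r_{k-1}+30 .
$$

### 5.1. The reference profile

Fix $k$ and integers $R_j=r_jK+o(K)$ for $j<k$, with $R_{-1}=R_0=0$. For $j<k$ and $s_jK\le t<s_{j+1}K$, let $d^*=e_j$ where $y_j<R_j$, and let $d^*=-e_j$ elsewhere. For $t\ge s_kK$, let $d^*=e_k$.

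The *reference profile* $n^*$ starts from the masses $N\mu_j$ at $-2j$, $j\le3K$, and follows the mean flows for the directions $d^*$. At each time $s_{j+1}K$ with $j<k$, we delete the mass that still has $y_j<R_j$. We write $\bar F^*$ for its right tail.

Thus $n^*/N$ describes one walker whose $j$th *run* has drift $e_j(q-p)$ and ends when $y_j$ reaches $R_j$. No walker ends this run before time $s_jK$, because $a_j>30$. By time $s_{j+1}K$ the run has lasted at most $(a_j+31)K$ steps. By Lemma 2.1, its number of backward steps is dominated by a binomial variable with mean $7K$ if $p$ is small. It exceeds $26K$ with probability less than $N^{-2}$. So the deleted mass is $o(1)$, and for $s_jK\le t\le s_{j+1}K$ all but $o(1)$ of the mass satisfies
$$
R_{j-1}\le y_{j+1}\le R_{j-1}+(30+o(1))K. \tag{5.1}
$$
For walkers that have already turned, this follows from $y_{j+1}\le s_{j+1}K-R_j$.

**Lemma 5.1.** *Let $A\ge\ell^4$. Suppose that $\Omega_t$ holds and that $m\le A$ at every site before time $t$ where $d\ne d^*$. Then $|[m]-[n^*]|$ and $|[\bar F]-[\bar F^*]|$ are at most $K^2[A]$ at time $t$.*

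*Proof.* At each step, $[m]$ differs by at most $C[A]$ from the result of one reference step applied to the previous $m$. The initial error and the deletions obey the same bound. The reference evolution is a positive linear map that sends the constant $1$ to a function bounded by $t+1$. By Minkowski's inequality, each error contributes at most $C(t+1)^{1/4}[A]$ at time $t$. There are $O(K)$ errors. Passing to $\bar F$ costs a further factor $O(K^{1/4})$. $\square$

**Lemma 5.2.** *For $t\ge s_kK$, the sequence $n^*(\cdot,t)$ is log-concave, and its support is an interval of sites.*

*Proof.* See Appendix B. $\square$

### 5.2. The critical slope

For $w\in[2/5,1]$, let
$$
w^{(0)}=w,\qquad w^{(i+1)}=\frac{1-pw^{(i)}}{q},\qquad g(w)=\frac{w^{(1)}}{w}.
$$
The function $g$ is decreasing. The numbers $w_i$ of section 2 are the iterates of $w_0=1/(2q)$, and the critical slope $g_*=g(w_0)=2-\gamma$ is characterized by
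$$
qg_*+p=2q. \tag{5.2}
$$
The left side is the growth factor, per step, of the mass that meets an avalanche. The right side is the growth factor of an avalanche that barely wins.

**Proposition 3.** *Assume $e_k=+$. There are continuous functions $\chi(w,s)$ and $h(w,s)$ with the following property. At time $t=sK$, locally uniformly in $s\ge s_k$, there is a site $x_w=\chi(w,s)K+o(K)$ such that $n^*(x_w)=N^{h(w,s)+o(1)}$ and*
$$
n^*(x-2)\le g(w)\,n^*(x)\ \text{ for }x\le x_w,\qquad n^*(x-2)\ge g(w)\,n^*(x)\ \text{ for }x>x_w. \tag{5.3}
$$
*Moreover, there are $t_k\in(s_{k+1}-30,s_{k+1})$ and $D\in(0,1/2)$ such that*
$$
h(w_0,s)=D\,(t_k-s),\qquad \frac{t_k+\chi(w_0,t_k)}2=r_k,\qquad h(w,t_k)>\frac14\ \text{ if }g(w)=\frac74 .
$$

*Proof.* We tilt the walker. In run $j$, it steps backward with probability $pw^{(k-j)}$ and forward with probability $qw^{(k-j+1)}$. We multiply its initial weights $\mu_i$ by $(w^{(k-1)}/w^{(k)})^i$. The base is at most $1+O(p)$, so the new weights still decay geometrically.

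All steps in direction $e_j$ made during runs $j-1$ and $j$ carry the same factor $w^{(k-j+1)}$, and their number is fixed by the turning lines. Hence, up to a normalization bounded above and below, the likelihood ratio is
$$
w^{\,y_{k+1}-R_{k-1}}\ (w^{(1)})^{\,y_k-R_{k-2}}\ \prod_{i=2}^k(w^{(i)})^{R_{k+1-i}-R_{k-1-i}}. \tag{5.4}
$$
It depends only on the final site. At fixed time it is proportional to $g(w)^{x/2}$.

By the law of large numbers, the tilted walker makes $b_jK+o(K)$ backward steps in run $j<k$, where
$$
b_0=0,\qquad b_j=\gamma\,\frac{w^{(k-j)}}{w^{(k-j+1)}}\,(a_j-b_{j-1})\in(0,7). \tag{5.5}
$$
It therefore escapes deletion with high probability. It starts run $k$ at rescaled time $s^\circ=r_{k-1}+r_{k-2}+b_{k-1}$. At time $sK$ it satisfies $y_{k+1}/K\to r_{k-1}+pw(s-s^\circ)$, which defines $\chi$.

By Lemma 5.2 the tilted law is log-concave. Let $x_w$ be a mode, so that (5.3) holds. A unimodal law concentrated in a window of length $o(K)$ has its modes within $o(K)$ of that window. The mode has probability between $c/K$ and $1$. Evaluating (5.4) there gives
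$$
h(w,s)=1-(s-s^\circ)D(w)-b_{k-1}\log w^{(1)}-\sum_{i=2}^ka_{k+1-i}\log w^{(i)},
$$
where
$$
D(w)=pw\log w+qw^{(1)}\log w^{(1)}=p\,(w\log w+1-w)+O(p^2).
$$

Now take $w=w_0$, define $b_k$ by (5.5), and set $t_k=r_k+r_{k-1}+b_k$. This is the rescaled time at which the tilted walker reaches $y_k=r_kK$. Solving (5.5) gives $b_k=-\sum_{i=1}^k(-\gamma)^i(w_0/w_i)\,a_{k+1-i}$. Therefore
$$
h(w_0,t_k)=1-b_k\log w_0-\sum_{i=1}^ka_{k+1-i}\log w_i=1-\sum_{i=1}^k\kappa_ia_{k+1-i}=0 .
$$
Finally, Lemma 2.1 gives, uniformly in $k$,
$$
h(w,t_k)=1-\frac{2(w\log w+1-w)}{1-\log2}+O(p).
$$
If $g(w)=7/4$, then $w=4/7+O(p)$, and this value exceeds $0.29-O(p)$. $\square$

## 6. Reversal Analysis

We prove the following statement by induction on $k$. The terms $o(\cdot)$ in it are bounded by deterministic sequences.

$(\mathrm H_k)$ *With high probability, there are integers $R_j=r_jK+o(K)$, $j<k$, such that every site with $t\le s_kK$ and $d\ne d^*$ holds at most $N^{o(1)}$ agents.*

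The statement $(\mathrm H_1)$ is immediate. We assume $(\mathrm H_k)$, take $T\ge s_{k+1}$, and work on the intersection of its event with $\Omega$. By reflection we may suppose that $e_k=+$.

### 6.1. Absence of early reversals

**Lemma 6.1.** *For each $\varepsilon'>0$, every $-$ site with $s_kK\le t\le(t_k-\varepsilon')K$ holds at most $N^{o(1)}$ agents.*

*Proof.* Choose $w<w_0$ so close to $w_0$ that $h(w,\cdot)$ is positive on this time interval. Let $\theta>0$ be less than a third of its minimum. Suppose that $z$ is an earliest $-$ site in the interval with $n(z)\ge N^\theta$. By (3.3), all $-$ sites up to that time hold at most $3N^\theta$ agents.

Go backward from $z$, always choosing a parent that realizes the maximum in (3.3). Stop at the first site $z_0$ with $n(z_0)\le N^{\theta/2}$. By $(\mathrm H_k)$, this happens no earlier than time $s_kK$. All sites of the path are $-$, and $n(z_0)\ge N^{\theta/2}/3$. If the path from $z_0$ to $z$ has $i$ left steps and $j$ right steps, then
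$$
(2q)^i(2p)^j\ge\tfrac12N^{\theta/2},\qquad\text{and in particular } i\ge cK. \tag{6.1}
$$

Let $\Phi(x,t)=\bar F^*(x-1,t)$. The sites of the path belong to the core, and all core sites to their right are $-$. Lemma 5.1 therefore gives $\Phi\le N^{\theta+o(1)}$ on the path, so the path stays to the right of $x_w$. By (5.2) and (5.3), $\Phi$ is multiplied by at least $qg(w)+p\ge2q(1+c)$ at each left step. It is multiplied by at least $q\ge2p$ at each right step. With (6.1), we get $\Phi(z)/\Phi(z_0)\ge N^{\theta/2+c}$.

On the other hand, a $-$ direction can only decrease the mean of $\bar F$. Starting from time $s_kK$, Lemmas 3.1 and 3.2 give $[\bar F]\le[\bar F^*]+N^{o(1)}$. Hence $\Phi(z_0)\ge N^{\theta/2-o(1)}$, and $\Phi(z)/\Phi(z_0)\le N^{\theta/2+o(1)}$. This is a contradiction, and $\theta$ was arbitrarily small. $\square$

### 6.2. Failed avalanches

Fix a small $\varepsilon>0$, and then $\varepsilon'>0$ with $\varepsilon'/\varepsilon$ small in terms of $p$ and $T$. We study the times between $t'=(t_k-\varepsilon')K$ and $t''=(t_k+\varepsilon)K$. Choose $w>w_0$ so close to $w_0$ that $h(w,t_k-\varepsilon')<\varepsilon'$ and $g:=g(w)\in(7/4,g_*)$. The constants $c,C$ may now depend on $g$, but $\rho$ and the constants in $O(\varepsilon K)$ and $O(\varepsilon'K)$ do not.

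Let $E_t$ be the right end of $J_t$, and let $P_t$ be its rightmost $+$ site. Define
$$
H_t=m(P_t+2,t),\qquad S_t=\bar F(P_t+1,t),\qquad X_t=\max_{x\le P_t}\big([m(x,t)]-[g\,m(x+2,t)]\big)_+ .
$$
Thus $S_t$ is the reversed mass, $H_t$ is its head, and $X_t$ measures the obstacles that are steep enough to stop it. Let
$$
Z'_t=\bar Z_t\big(7/4,\ N^{1/4}(7/4)^{-2(t-t')}\big).
$$
By Lemmas 5.1 and 6.1 and Proposition 3,
$$
X_{t'}+Z'_{t'}+[S_{t'}]\le N^{\varepsilon'}. \tag{6.2}
$$
Put $\rho_1=\sqrt\rho$ and $\Gamma_t=K+\rho_1^{t-t'}N^{\varepsilon'}$. Let $t_*$ be the first time $t\ge t'$ with $[H_t]\ge K\Gamma_t$.

Up to and including time $t_*$, the site $P_t$ exists and
$$
S_t\le CH_t\le N^{5\varepsilon'}. \tag{6.3}
$$
Indeed, suppose this holds at $t<t_*$. The heaviest site is then $+$, and so is its left child, by Lemmas 3.1 and 4.1. Hence $P_{t+1}$ exists and $F(P_{t+1}+1,t+1)\ge N/K^2$. By (3.3), $H_{t+1}\le C(S_t+K^2)$, and (4.1) gives $S_{t+1}\le CH_{t+1}$.

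We call step $t$ *right* if $P_{t+1}>P_t$, and *left* otherwise. Let $Q_t=[S_t]$ if step $t$ is right, and $Q_t=0$ if it is left. All perturbations are collected in
$$
\eta_t=\beta_t+Z'_t+[f_{t+1}]+\Delta_t,\qquad \Delta_t=\max_{x\in\{P_t,P_t+2\}}\big([n(x,t)]-[m(x,t)]\big).
$$

**Lemma 6.2.** *For $t'\le t<\min(t_*,t'')$, the following holds.*

*1) $X_{t+1}\le\rho X_t+CQ_t+C\eta_t$.*

*2) If step $t$ is right, then $[S_{t+1}]\le\rho[S_t]+C\eta_t$.*

*3) If step $t$ is left, then $[S_{t+1}]\le C([S_t]+\eta_t)$ and*
$$
[m(P_{t+1},t+1)]\le(1-c)[H_{t+1}]+C(X_t+\eta_t). \tag{6.4}
$$

*4) If step $t-1\ge t'$ is left and step $t$ is right, then $[S_t]\le C(X_{t-1}+\eta_{t-1}+\eta_t)$.*

*5) If step $t-1\ge t'$ is right and step $t$ is left, then $[S_t]\le C(\eta_{t-1}+\eta_t)$.*

*Proof.* In this proof, $\preceq$ allows an error $C\eta$ at the steps involved.

1) Let $\tilde m(x)=qm(x-1,t)+pm(x+1,t)$. For $x\le P_t-1$, we have $[m(x,t+1)]\preceq[\tilde m(x)]$ and $[\tilde m(x+2)]\preceq[m(x+2,t+1)]$. Moreover, $[\tilde m(x)]\le[g\tilde m(x+2)]+\rho X_t$ by Lemma 3.2. Its second condition holds if $m(x-1,t)\le g\,m(x+1,t)$, and its first condition holds otherwise.

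The sites $x\ge P_t+1$ matter only if the step is right. For them,
$$
[m(x,t+1)]\preceq[qm(P_t,t)+S_t]\le q^{1/4}X_t+C[S_t].
$$

2) We have $[S_{t+1}]\le[\bar F^\circ(P_t+2,t+1)]\preceq[S_t-qH_t]$, and $H_t\ge\delta S_t/(1+\delta)$.

3) Suppose that $H_{t+1}=0$, or that both parents of $(P_{t+1}+2,t+1)$ are $+$. Then $[H_{t+1}]\preceq0$, and both claims follow from (6.3) and item 1.

Otherwise the parents are $P_t$ and $P_t+2$, and the second is $-$ and wins. With $U=m(P_t,t)$, this gives $[U]\preceq[H_t]$. Since $[H_{t+1}]\simeq[q(U+H_t)]$, we obtain $[2qU]\preceq[H_{t+1}]\preceq[2qH_t]$, which proves the first claim. Also
$$
[m(P_t-1,t+1)]\preceq[(qg+p)U]+X_t ,
$$
and $qg+p<2q$. This proves (6.4).

4) If $H_t>0$, the site $P_t$ wins against $P_t+2$, so $[H_t]\preceq[m(P_t,t)]$. Combine this with (6.4) at step $t-1$ and with (6.3).

5) We may assume $S_t>0$. If $P_t+1\notin J_{t+1}$, then $S_t\le f_{t+1}$ and we are done. Otherwise this site is $-$, so $[m(P_t,t)]\preceq[S_t]$.

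The site $(P_t+1,t-1)$ is a $-$ site of the core. Let $V$ be its core mass. Its left child $(P_t,t)$ is $+$. So either $[V]\preceq0$, or the other parent is $P_{t-1}$ and $[V]\preceq[m(P_{t-1},t-1)]$. In both cases $[2qV]\preceq[m(P_t,t)]$.

Let $U=\bar F(P_t+2,t-1)$. Lemma 4.2 gives $[7U/4]\le[U+V]+Z'_{t-1}$, and hence $[U]\preceq[4V/3]$. Therefore
$$
[2qV]\preceq[S_t]\preceq[pV+U]\preceq[(p+4/3)V].
$$
Since $p+4/3<2q$, we conclude that $[S_t]\preceq0$. $\square$

A failed avalanche creates an obstacle of its own size. However, it cannot restart at a high density, and the obstacle decays while the next avalanche is growing. The next lemma makes this quantitative. Let
$$
B_t=\rho_1^{t-t'}N^{\varepsilon'}+\sum_{s=t'}^{t-1}\rho_1^{t-s}\eta_s .
$$
Lemma 4.2 and the bound $K^2$ on the number of strays give $B_t\le C\Gamma_t$.

**Lemma 6.3.** *For $t'<t\le\min(t_*,t'')$,*
$$
X_t\le CB_t,\qquad [m(P_t,t)]\le(1-c)[H_t]+CB_t .
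$$

*Proof.* We show by induction that $X_t\le AB_t$ and $Q_t\le\theta AB_{t+1}$, for suitable constants $A$ and $\theta$. Note that $B_{t+1}=\rho_1(B_t+\eta_t)$. The time $t'$ is covered by (6.2). The items quoted below are those of Lemma 6.2.

Suppose that step $t$ is right. If step $t-1$ is also right, item 2 gives $Q_t\le(\rho_1\theta A+C)B_{t+1}$. Otherwise, let $u,\dots,t-1$ be the maximal sequence of left steps before $t$. By item 5 or (6.2), $[S_u]\le CB_{u+1}$. Fix an integer $j_0$.

- If $t-u\le j_0$, item 3 gives $Q_t\le C(j_0)B_{t+1}$.
- If $t-u>j_0$, item 1 gives $X_{t-1}\le\rho^{t-1-u}AB_u+CB_{t-1}\le(\rho_1^{j_0}A+C)B_{t-1}$. Item 4 then gives $Q_t\le C(\rho_1^{j_0}A+1)B_{t+1}$.

Once $Q_t\le\theta AB_{t+1}$ is known, item 1 gives $X_{t+1}\le(\rho_1A+C\theta A+C)B_{t+1}$. The induction closes if we choose $\theta$ small, then $j_0$ large, and then $A$ large.

After a left step, the second claim follows from (6.4). After a right step, it follows from $[m(P_t,t)]\le X_t+[gS_t]$ and item 2. $\square$

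### 6.3. Nucleation

**Proposition 4.** *With high probability, $t_*\le t''$.*

*Proof.* We show that if $t_*>t''$, there are many times at which an avalanche has a fair chance to start.

*Step 1: the front outruns the typical agent.* Let $y$ be the rightmost point with $\bar F^*(y,t')\ge N^{6\varepsilon'}$. By Lemma 5.1 and the geometric tails, $E_{t'}\le y+O(\varepsilon'K)$. Let $u=t''-t'$ and $j=\lfloor\vartheta u\rfloor$, with $\vartheta>0$ small in terms of $p$. Proposition 3 gives
$$
\bar F^*(y-2j,t')\ge(7/4)^jN^{6\varepsilon'} .
$$
By Cramér's theorem [6], a walker advances by at least $(q-p+4\vartheta)u$ in $u$ steps with probability at least $e^{-C_p\vartheta^2u}$. For small $\vartheta$ this exceeds $(7/4)^{-j}$. So at time $t''$ the reference mass beyond $y+(q-p+2\vartheta)u$ is at least $N^{6\varepsilon'}$. If $t_*>t''$, then Lemma 5.1 with $A=N^{5\varepsilon'}$ shows that $E_{t''}$ lies beyond this point too.

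Set $v=q-p+\vartheta$. Call $t$ a *record* if $E_t-vt\ge E_s-vs$ for all $s\in[t',t]$. Since $E_{t+1}\le E_t+1$, there are at least $\vartheta\varepsilon K/2$ records.

*Step 2: most records are quiet.* Let
$$
W_t=\sum_{\text{strays}}e^{-c_1|x_i(t)-E_t|},
$$
where $c_1>0$ is small and $\rho_1e^{2c_1}<1$. We have $[n]-[m]\le(n-m)(m\vee1)^{-3/4}$, and $m$ grows geometrically from $E_t$. Hence
$$
[n(x,t)]-[m(x,t)]\le CW_t\qquad\text{if }x\le E_t+2\text{ and }\bar F(x+1,t)\le N^{1/2}. \tag{6.5}
$$
At a record $t$, we have $|E_s-E_t|\le t-s$ for $t'\le s\le t$. So $W_s\le e^{2c_1(t-s)}W_t$, and
$$
\sum_{s=t'}^{t-1}\rho_1^{t-s}\Delta_s\le CW_t .
$$

Fix an agent and $j\ge1$. Consider the first record at which the agent is a stray within distance $j$ of the front. To be that close at a record $i$ steps later, it must advance by at least $vi-2j$. Its steps have conditional mean at most $q-p<v$. By Azuma's inequality, the conditional expected number of such records is at most $Cj$. We sum over $j$ and over the agents, stopping if the number of strays exceeds $K(\log\ell)^3$. The sum of $W_t$ over the records then has expectation at most $CK(\log\ell)^3$.

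Let $M=(\log\ell)^4$. Call $t$ *quiet* if $\Omega_t$ and (6.3) hold, $t<t_*$, $\Gamma_t\le2K$, and
$$
X_t\le M,\qquad W_t\le M,\qquad [m(P_t,t)]\le(1-c)[H_t]+M .
$$
This property is $\mathcal F_t$-measurable. The terms of $B_t$ other than $\Delta$ are controlled by Lemma 4.2 and Proposition 2, once $O(\varepsilon'K)$ steps have passed since $t'$. By Markov's inequality and Lemma 6.3, all but $o(K)$ of the later records are quiet. So, up to an event of vanishing probability, $t_*>t''$ implies that there are at least $\vartheta\varepsilon K/4$ quiet times.

*Step 3: an attempt at a quiet time $t$.* Let $L=\lceil C_1\log K\rceil$ with $C_1$ large. We claim that, with conditional probability at least $e^{-CM^5}$, some $-$ site holds at least $K^9$ agents at time $t+L$.

If $H_t\ge M^5$, let $x_*=P_t+2$. Otherwise, let $x_*$ be the rightmost site $x\le P_t$ with $m(x,t)\ge M^5$. Write
$$
n_j(i)=n(x_*-i-2j,\ t+i),\qquad 0\le i\le L,\quad 0\le j\le2L-i .
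$$
Since $X_t\le M$, the masses $n_j(0)$ are at most $K^C$. Proposition 1 and (6.5) then give, for $j\ge1$,
$$
n_j(0)\ge cM^5(1+\delta)^j,\qquad n_{j+1}(0)\le(g+o(1))\,n_j(0),
$$
and these sites are $+$. In the first case, $x_*$ is $-$ and $n_1(0)\le(1-c)n_0(0)$. In the second case, $n_0(0)+n_1(0)\le CM^5$.

We require that all flows of agents and of velocity out of these sites be within $n^{7/8}$ of their means. As long as this holds, the sites with $j\ge1$ stay $+$, and $n_j(i)\ge cM^5e^{c(i+j)}$. Both the relative errors and the failure probabilities therefore sum to $o(1)$. The bound $g+o(1)$ on the ratios is preserved, so
$$
n_1(i+1)\le(qg+p+o(1))\,n_1(i).
$$
Let $\omega_i=n_0(i)/n_1(i)$. If the site with $j=0$ is $-$ at step $i$, then
$$
\omega_{i+1}\ge\Big(\frac q{qg+p}-o(1)\Big)(1+\omega_i)\ge\Big(\frac12+c\Big)(1+\omega_i).
$$
If in addition $\omega_i\ge1+c$, this site wins the next collision, and both properties persist. In the first case they hold from the start.

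In the second case, we force the site with $j=0$ to be $-$ during the bounded number of steps needed to reach $\omega_i\ge1+c$. For the agents arriving there, we replace the requirement on velocities by the requirement that all their velocities be negative. This concerns at most $CM^5$ agents. Given the moves and the other velocities, each of them complies independently with probability at least $c$, by (2.2). In both cases $n_0(L)\ge K^9$, which proves the claim.

On $\Omega$, a successful attempt implies $t_*\le t+L$, because otherwise $S_{t+L}\le CK^8$. We can select successively $cK/L$ quiet times before $t''-L$ that are at least $L$ apart. Since $e^{-CM^5}=K^{-o(1)}$, the probability that all these attempts are made and fail tends to zero. $\square$

### 6.4. Propagation

Assume that $t_*\le t''$. Let $R_k=y_k(P_{t_*}+2,t_*)$, and let $z_t=2R_k-t$ be the position of the line $y_k=R_k$ at time $t$.

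**Lemma 6.4.** *For $t_*\le t\le s_{k+1}K$, all core sites $x\ge z_t$ are $-$, and every $-$ site $x<z_t$ holds at most $2K^2$ agents. Moreover, $R_k=r_kK+O(\varepsilon K)$.*

*Proof.* Let $\Gamma=\Gamma_{t_*}$. We show by induction that
$$
d(z_t,t)=-,\qquad [m(z_t,t)]\ge cK\Gamma,\qquad m(z_t-2,t)\le(1-c)\,m(z_t,t).
$$
At time $t_*$ this follows from Lemma 6.3. Suppose it holds up to time $t$. The strays are negligible compared with $m(z_t,t)$. So $z_{t+1}$ is $-$, and $m(z_{t+1},t+1)\ge(q-o(1))\,m(z_t,t)$.

We check the lower bound. The coordinate $y_k$ of an agent never decreases, so at least $H_{t_*}-K^2$ core agents are on the line or to its right. If at least $N/4$ core agents are on the line or to its left, (4.1) gives the bound. Otherwise, at least $N/2$ core agents have visited the line in fewer than $31K$ steps. At one of these steps the line held at least $N/(62K)$ of them. Hence
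$$
m(z_{t+1},t+1)\ge(q-o(1))^{31K}\,\frac N{62K}\ge N^{1/2}.
$$

We check the last inequality. The core mass to the left of the line is nonincreasing, and there is nothing to prove once it is at most $K$. Until then, $m(z_t-2,t)\ge cK$ by (4.1). By Lemmas 3.1 and 4.1, this $+$ site has a $+$ left child. So $P_{t+1}=z_{t+1}-2$, and all steps are left. For such steps, the proofs of item 1 of Lemma 6.2 and of (6.4) use neither (6.3) nor $Z'$. They give $X_{t+1}\le C\Gamma$ and the required inequality.

The claims about directions now follow from item 3 of Proposition 1.

It remains to locate the line. At time $t'$, the site $x_{w_0}$ holds $N^{D\varepsilon'+o(1)}$ core agents and is within $O(\varepsilon'K)$ of $E_{t'}$. These agents cannot all become strays, so $E_{t_*}=x_{w_0}+O(\varepsilon K)$. By (6.3), $E_{t_*}-P_{t_*}=O(\varepsilon'K)$. Proposition 3 gives $R_k=r_kK+O(\varepsilon K)$. $\square$

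### 6.5. Proof of Theorem 2.2

Between times $s_kK$ and $t_*$, every $-$ site holds at most $N^{6\varepsilon'}$ agents, by Lemma 6.1 and (6.3). So does every site with $y_k\ge R_k$, because its agents are either strays at time $t_*$ or counted in $S_{t_*}$. After time $t_*$, Lemma 6.4 applies. Letting $\varepsilon$ tend to zero slowly with $N$, we obtain $(\mathrm H_{k+1})$ before time $s_{k+1}K$. At time $s_{k+1}K$ itself, the sites with $y_k<R_k$ have reference mass zero, so they hold $N^{o(1)}$ agents by Lemma 5.1. This completes the induction.

Choose $k$ with $s_k$ larger than the time horizon of the theorem. By $(\mathrm H_k)$ and Lemma 5.1, with high probability
$$
\sum_x|m(x,t)-n^*(x,t)|\le N^{3/4+o(1)}\qquad\text{for all }t\le s_kK .
$$
Thus the empirical distribution of the flock is within $o(1)$, in total variation, of the law of the reference walker.

By (5.5) with $w=1$, this walker makes $\varphi_jK+o(K)$ forward steps in run $j$, where $\varphi_j=a_j-\gamma\varphi_{j-1}$. Its run therefore lasts $(1+\gamma)\varphi_jK+o(K)=\tau_jK+o(K)$ steps. All positions of the flock are $O(K)$, so the functional law of large numbers proves the first item.

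Away from the jumps of $e$, all but $o(N)$ agents occupy sites with direction $e(s)$. Hoeffding's inequality for the variables $\zeta_i(t)$ proves the second item.

Finally, only $N^{o(1)}$ core agents lie outside the window (5.1), whose length in $x$ is $(60+o(1))K$. By the geometric tails of Proposition 1, the whole core lies within $o(K)$ of this window. Proposition 2 then proves the third item. $\square$

## 7. Conclusion

We have shown that a free flock with local alignment and fixed noise follows an explicit, asymptotically periodic zigzag on the scale $\log N$. Noise at the tip starts each reversal, but the time of the reversal is deterministic to leading order. It is set by the moment at which the slope of the front drops to $2-p/q$. The reversals compress the flock, and this balances its diffusive spreading.

The proof uses the lattice majority rule, a small probability of backward steps, and an exponential rear tail in the initial flock. It does not cover the stochastic differential equation of [7] or the random sequential rule of [10]. It follows any fixed number of reversals. Whether the stationary state at fixed density contains a macroscopic flock, as the simulations of [1, 10] indicate, remains open.

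## Appendix A. Proof of Lemma 2.1

Since $w_0=1/2+O(\gamma)$, we have, uniformly in $i\ge1$,
$$
\kappa_i=-(-\gamma)^i\big(1-w_0+w_0\log w_0+O(\gamma)\big)=-(-\gamma)^i\Big(\frac{1-\log2}2+O(\gamma)\Big).
$$
Thus $\sum_{i\ge2}|\kappa_i|=O(\gamma)\kappa_1$. Induction in (2.3) gives $\kappa_1a_k=1+O(\gamma)$, and the same estimate follows for $\tau_k$ and $\tau$.

For small $\gamma$, the function $\kappa(z)=\sum_{i\ge1}\kappa_iz^{i-1}$ is analytic and has no zero in $|z|\le2$. Since
$$
\sum_{k\ge1}a_kz^{k-1}=\frac1{(1-z)\kappa(z)},
$$
we get $a_k=\tau+O(2^{-k})$. The identity $\tau_k-\tau=(1+\gamma)(a_k-\tau)-\gamma(\tau_{k-1}-\tau)$ completes the proof. $\square$

## Appendix B. Proof of Lemma 5.2

We treat the runs in turn. In run $k$, use the coordinates $i=y_k$ and $j=y_{k+1}$. Let $V(i,j)$ be the mass at $(i,j)$ when the run is continued forever. Away from the starting line,
$$
V(i,j)=qV(i-1,j)+pV(i,j-1).
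$$
On the support, set $\psi(i,j)=V(i-1,j)/V(i,j-1)\in[0,\infty]$. The recursion shows that $\psi(i,j)$ lies between $\psi(i-1,j)$ and $\psi(i,j-1)$. Log-concavity at fixed time is the inequality $\psi(i-1,j)\le\psi(i,j-1)$. When it holds, we therefore have
$$
\psi(i-1,j)\le\psi(i,j)\le\psi(i,j-1). \tag{B.1}
$$
Then $V(i,j)/V(i,j-1)=q\psi(i,j)+p$ is nonincreasing in $j$. So the exit law $qV(R_k-1,\cdot)$ is log-concave, and deletion only restricts it to an interval.

In the first run, log-concavity at fixed time holds because $\mu$ is log-concave and convolution preserves log-concavity.

In a later run, the mass enters on the line $j=R_{k-1}$ with the exit law of the previous run. The sequence $V(\cdot,R_{k-1}+1)$ is, up to a constant, the convolution of this law with two geometric sequences, so it is log-concave. Since $V(i,j)/V(i-1,j)=q+p/\psi(i,j)$, the function $\psi(\cdot,R_{k-1}+1)$ is nondecreasing. Also, $\psi=0$ at the smallest value of $i$. Induction on $i+j$ now gives
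$$
\psi(i-1,j)\le\psi(i-1,j-1)\le\psi(i,j-1),
$$
and hence (B.1). The support is a quadrant, so its sections at fixed time are intervals. $\square$

## References

[1] B. Benvegnen, H. Chaté, P. L. Krapivsky, J. Tailleur and A. Solon, Flocking in one dimension: asters and reversals, *Phys. Rev. E* **106** (2022), 054608.

[2] É. Bouin and A. Frouvelle, Quantitative stability of constant equilibria in a non-linear alignment model of self-propelled particles, arXiv:2604.05927.

[3] J. Buhl, D. J. T. Sumpter, I. D. Couzin, J. J. Hale, E. Despland, E. R. Miller and S. J. Simpson, From disorder to order in marching locusts, *Science* **312** (2006), 1402–1406.

[4] P. Buttà, F. Flandoli, M. Ottobre and B. Zegarlinski, A non-linear kinetic model of self-propelled particles with multiple equilibria, arXiv:1804.01247.

[5] A. Czirók, A.-L. Barabási and T. Vicsek, Collective motion of self-propelled particles: kinetic phase transition in one dimension, *Phys. Rev. Lett.* **82** (1999), 209–212.

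[6] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd edition, Springer, 1998.

[7] J. Garnier, G. Papanicolaou and T.-W. Yang, Mean field model for collective motion bistability, arXiv:1611.02194.

[8] M. Kourbane-Houssene, C. Erignoux, T. Bodineau and J. Tailleur, Exact hydrodynamic description of active lattice gases, *Phys. Rev. Lett.* **120** (2018), 268003.

[9] P. Monmarché, Long-time propagation of chaos and exit times for metastable mean-field particle systems, arXiv:2503.00157.

[10] O. J. O'Loan and M. R. Evans, Alternating steady state in one-dimensional flocking, *J. Phys. A* **32** (1999), L99–L105.

[11] E. Ó Laighléis, M. R. Evans and R. A. Blythe, Minimal stochastic field equations for one-dimensional flocking, arXiv:1808.08189.

[12] J. R. Raymond and M. R. Evans, Flocking regimes in a simple lattice model, *Phys. Rev. E* **73** (2006), 036112.

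[13] A. P. Solon and J. Tailleur, Revisiting the flocking transition using active spins, *Phys. Rev. Lett.* **111** (2013), 078101.

[14] T. Vicsek, A. Czirók, E. Ben-Jacob, I. Cohen and O. Shochet, Novel type of phase transition in a system of self-driven particles, *Phys. Rev. Lett.* **75** (1995), 1226–1229.
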